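\documentclass{amsart}

\title{Rigid geometry from one rational curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Proj}[1]{\mathbb{P}^{#1}}
\newcommand{\LieA}{\mathfrak{a}}
\newcommand{\LieB}{\mathfrak{b}}
\newcommand{\LieG}{\mathfrak{g}}
\newcommand{\LieH}{\mathfrak{h}}
\newcommand{\LieK}{\mathfrak{k}}
\newcommand{\LieP}{\mathfrak{p}}
\newcommand{\LieS}{\mathfrak{s}}
\newcommand{\LieU}{\mathfrak{u}}
\newcommand{\ddbar}{i\partial\bar\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
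\begin{abstract}
We give a short proof of McKay's rigidity theorem for holomorphic Cartan
geometries on smooth complex projective varieties. The proof uses a single
rational curve, and never deforms it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manifolds, bundles and Lie groups in this paper are complex, and modules are
holomorphic and finite dimensional.

McKay \cite{McKay} showed that a nonintegrable plane field can force a Cartan
geometry on a projective variety to be its own model; see
theorem~\ref{theorem:main} below. His proof, the only one known to us,
combines three theorems. By Demailly \cite{Demailly}, the canonical bundle is
not pseudoeffective. By Boucksom, Demailly, P\u{a}un and Peternell
\cite{BDPP}, the variety is then uniruled. By Biswas and McKay \cite{BM}, the
geometry then drops to a variety of lower dimension, which can only be a
point. This last theorem deforms trees of rational curves in the Douady space,
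and assembles the subvarieties they sweep out into a fiber bundle.

We will use none of these three theorems. Our main tool is a vanishing
theorem, proved by differentiation alone.

\begin{theorem}\label{theorem:vanishing}
Suppose that $G$ is a connected Lie group and $H \subset G$ is a maximal
subgroup. Suppose that $E \to M$ is a $G/H$-geometry on a connected manifold,
compact or not, which contains a rational curve. Then for every $G$-module $V$
and every $k \ge 1$, all holomorphic $k$-forms on $M$ valued in
$E \times_H V$ vanish.
\end{theorem}

The curvature is such a form, so the geometry is flat; this case is due to
Biswas and McKay (see remark~\ref{remark:credit}). The new observation is that
the same argument kills ordinary holomorphic forms, and that this settles the
global problem. Indeed, if $M$ is projective, Riemann--Roch now forbids finite
coverings. The holonomy is then a finitely generated linear group without
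finite quotients, so it is trivial.

Since one rational curve suffices, we only have to show that the canonical
bundle is not nef, which is a calculation with smooth metrics, and to apply
Mori's theorem.

\section{The main theorem}

\subsection{Definitions}

\begin{definition}
Let $H$ be a closed complex subgroup of a Lie group $G$, and write
$\LieH \subset \LieG$ for their Lie algebras. A \emph{$G/H$-geometry}, or
holomorphic \emph{Cartan geometry} modelled on $G/H$, consists of a
holomorphic principal right $H$-bundle $E \to M$ and a holomorphic
$\LieG$-valued 1-form $\omega$ on $E$ such that
\begin{enumerate}
\item $\omega$ trivializes $TE$, so that each $A \in \LieG$ determines a
vector field $\vec{A}$ with $\omega(\vec{A})=A$,
\item the fields $\vec{A}$, for $A \in \LieH$, are the infinitesimal
generators of the $H$-action, and
\item each $h \in H$ pulls $\omega$ back to $\Ad_h^{-1}\omega$.
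\end{enumerate}
The \emph{model} is $G \to G/H$ with $\omega=g^{-1}\,dg$. An
\emph{isomorphism} is an isomorphism of principal bundles matching the
1-forms.
\end{definition}

The form $\omega$ identifies $TM$ with $E \times_H (\LieG/\LieH)$. The
\emph{curvature} $d\omega+\frac{1}{2}[\omega,\omega]$ descends to a
holomorphic 2-form on $M$ valued in $E \times_H \LieG$, and the geometry is
\emph{flat} if this form vanishes. See Sharpe \cite{Sharpe} for these facts.

\begin{definition}
A proper closed complex subgroup $H \subset G$ is \emph{maximal} if no closed
complex subgroup lies strictly between $H$ and $G$. We call $G/H$ a
\emph{generalized flag variety} if $H$ is the preimage of a parabolic subgroup
$P$ of a connected semisimple quotient $S$ of $G$. In that case $G/H=S/P$ is
compact and simply connected.
\end{definition}

\begin{definition}[McKay \cite{McKay}]
An $H$-submodule $I \subset (\LieG/\LieH)^*$ is \emph{semicanonical} if
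\[
(\det I)^{\otimes q} \cong \left(\det (\LieG/\LieH)^*\right)^{\otimes p}
\]
for some integers $p \ge 0$ and $q>0$. It is \emph{nontrivial} if it is
neither $0$ nor $(\LieG/\LieH)^*$.
\end{definition}

\subsection{Statement of the main theorem}

\begin{theorem}[McKay \cite{McKay}]\label{theorem:main}
Suppose that
\begin{enumerate}
\item $G$ is a connected Lie group and $H \subset G$ is a maximal subgroup,
\item $I \subset (\LieG/\LieH)^*$ is a nontrivial semicanonical module,
\item $E \to M$ is a $G/H$-geometry on a connected smooth complex projective
variety, and
\item the annihilator $\mathcal{I}^{\perp} \subset TM$ of
$\mathcal{I}=E \times_H I$ is not everywhere bracket closed.
\end{enumerate}
Then $G/H$ is a generalized flag variety, $M=G/H$, and the geometry on $M$ is
isomorphic to the model.
\end{theorem}

\begin{remark}
We do not assume that $H$ is connected, or that $G$ is algebraic or acts
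faithfully on $G/H$. Connectedness of $G$ is left implicit in \cite{McKay}.
Section~\ref{section:example} shows that the statement is false without it.
\end{remark}

\section{Nef line bundles and Pfaffian systems}

\begin{definition}
A line bundle on a projective variety is \emph{nef} if it has nonnegative
degree on every curve. A \emph{rational curve} in $M$ is a nonconstant
holomorphic map $\Proj{1} \to M$.
\end{definition}

\begin{theorem}[{Mori \cite{Mori}, \cite[theorem 1.13]{KM}}]\label{theorem:Mori}
A smooth complex projective variety $M$ whose canonical bundle $\kappa_M$ is
not nef contains a rational curve.
\end{theorem}

The next proposition is a special case of Demailly's theorem \cite{Demailly},
and the integration by parts is his. In this case no singular metrics or
currents are needed.

\begin{proposition}\label{proposition:nef}
Suppose that $M$ is a connected smooth complex projective variety and
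$\mathcal{I} \subset T^*M$ is a Pfaffian system, i.e.\ a holomorphic
subbundle. If $\det \mathcal{I}$ is nef, then $\mathcal{I}^{\perp}$ is bracket
closed.
\end{proposition}

\begin{proof}
Let $n=\dim M$ and let $r$ be the rank of $\mathcal{I}$; we can assume that
$0<r<n$. Let $L=\det \mathcal{I} \subset \Lambda^r T^*M$. Fix an ample line
bundle $N$, with a metric whose curvature is a K\"ahler form $\eta$. Integrate
functions against $\eta^n$, and define a Hermitian norm on $(k,0)$-forms by
\[
|\alpha|^2 \eta^n = i^{k^2} \alpha \wedge \bar\alpha \wedge \eta^{n-k}.
\]
For a nowhere zero local holomorphic section $\vartheta$ of $L$, let
\[
\tau = \min_{\beta \in T^*M}
\frac{|d\vartheta+\beta \wedge \vartheta|^2}{|\vartheta|^2}
\]
at each point. This does not depend on $\vartheta$, and is a continuous
function on $M$, because $T^*M \wedge L$ has constant rank. It suffices to
prove that $\tau=0$. Indeed, every local section $\alpha$ of $\mathcal{I}$
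satisfies $\alpha \wedge \vartheta=0$, so if $\tau=0$ then
$d\alpha \wedge \vartheta=\alpha \wedge d\vartheta=0$, i.e.\ $d\alpha$
vanishes on $\mathcal{I}^{\perp}$.

For each integer $m \ge 1$, the bundle $L^{\otimes m} \otimes N$ is ample,
being the product of a nef and an ample bundle
\cite[corollary 1.4.10]{Lazarsfeld}. So $L$ has a smooth Hermitian metric with
curvature $\Theta \ge -\eta/m$. Write $e^{-\varphi}$ for the squared length of
$\vartheta$ in this metric, so that $\Theta=\ddbar\varphi$, and let
\[
u=\varphi+\log|\vartheta|^2, \qquad
\Psi=i^{r^2} e^{\varphi} \vartheta \wedge \bar\vartheta, \qquad
\sigma=d\vartheta+\partial\varphi \wedge \vartheta .
\]
Replacing $\vartheta$ by $g\vartheta$ replaces $\sigma$ by $g\sigma$, and
leaves $u$ and $\Psi$ unchanged, so $u$ and $\Psi$ are globally defined. Scale
the metric by a constant so that $\max u=0$. We have
\[
\ddbar \Psi = \Theta \wedge \Psi
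+ i^{(r+1)^2} e^{\varphi} \sigma \wedge \bar\sigma,
\]
as one sees at any given point by choosing $\vartheta$ so that $d\varphi=0$
there. Wedge with $\eta^{n-r-1}$ and apply Stokes's theorem:
\begin{equation}\label{equation:upper}
\int \tau e^u
\le \int e^{\varphi}|\sigma|^2
= -\int_M \Theta \wedge \Psi \wedge \eta^{n-r-1}
\le \frac{1}{m}\int e^u
\le \frac{1}{m}\int 1 .
\end{equation}

The form $\ddbar\log|\vartheta|^2$ is globally defined and independent of $m$,
and $\ddbar u \ge -\eta+\ddbar\log|\vartheta|^2$. Taking traces, the Laplacian
$\Delta u$ is bounded below, independently of $m$. Green's formula
\cite[theorem 4.13]{Aubin} says that the mean value of $u$ is
$u(x)+\int \mathcal{G}(x,\cdot)\,\Delta u$ for any $x \in M$, where the kernel
$\mathcal{G}(x,\cdot)$ is nonnegative and its integral is independent of $x$.
Choosing $x$ with $u(x)=0$, we find that $\int u \ge -C$, with $C$ independent
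of $m$. If $a=\int \tau$ is positive, then since $u \le 0$, Jensen's
inequality gives
\[
\int \tau e^u \ge a \exp\left(\frac{1}{a}\int \tau u\right)
\ge a \exp\left(-\frac{C \max \tau}{a}\right).
\]
This contradicts \eqref{equation:upper} for large $m$. So $\tau=0$.
\end{proof}

\begin{corollary}\label{corollary:curve}
Under the hypotheses of theorem~\ref{theorem:main}, $M$ contains a rational
curve.
\end{corollary}

\begin{proof}
By proposition~\ref{proposition:nef}, $\det\mathcal{I}$ has negative degree on
some curve. So does $\kappa_M$, because
$(\det\mathcal{I})^{\otimes q}=\kappa_M^{\otimes p}$ with $p \ge 0$ and $q>0$.
Apply theorem~\ref{theorem:Mori}.
\end{proof}

\section{Tractor forms and rational curves}

Take any $G/H$-geometry $E \to M$. If $V$ is an $H$-module, a section of
$E \times_H V$ is a function $s \colon E \to V$ which is \emph{equivariant}:
$s(eh)=h^{-1}s(e)$. Since $\omega$ is equivariant, the derivative
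$B \mapsto \vec{B}s$ is an equivariant function $E \to \Hom(\LieG,V)$.

\begin{definition}
A \emph{tractor form} is a holomorphic 1-form on $M$ valued in $E \times_H V$,
where $V$ is any $G$-module. Equivalently, it is an equivariant holomorphic
function $\phi \colon E \to \Hom(\LieG,V)$ for which the function
$\phi(A) \colon E \to V$ is zero whenever $A \in \LieH$.
\end{definition}

If $V$ is a $G$-module and $s$ is a section of $E \times_H V$, let
\[
(\nabla s)(A)=\vec{A}s+A \cdot s .
\]
This is equivariant, and vanishes for $A \in \LieH$ by the equivariance of
$s$. So $\nabla$ is a holomorphic connection on $E \times_H V$, the usual
tractor connection \cite[section 1.5]{CS}.

\begin{lemma}\label{lemma:pullback}
Every tractor form pulls back to zero on every rational curve.
\end{lemma}

\begin{proof}
A holomorphic connection on a curve is flat, and $\Proj{1}$ is simply
connected, so $E \times_H V$ pulls back to a trivial bundle. The tractor form
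pulls back to a tuple of holomorphic 1-forms on $\Proj{1}$, and these vanish.
\end{proof}

\begin{corollary}\label{corollary:extension}
Suppose that $0 \to U_1 \to \LieG/\LieH \to U_2 \to 0$ is an exact sequence of
$H$-modules, and that each $U_j$ is an $H$-submodule of some $G$-module. Then
$M$ contains no rational curve.
\end{corollary}

\begin{proof}
Take a holomorphic map $f \colon \Proj{1} \to M$. As in
lemma~\ref{lemma:pullback}, each $f^*(E \times_H U_j)$ lies in a trivial
bundle, so receives no nonzero map from $T\Proj{1}$. Therefore
$f' \colon T\Proj{1} \to f^*TM$ takes values in $f^*(E \times_H U_1)$, and so
is zero.
\end{proof}

\section{The model}

The Killing form argument in this section is the classical proof of Morozov's
theorem on maximal subalgebras; compare Bourbaki
\cite[chapter VIII, \S 10]{Bourbaki}.

\begin{proposition}\label{proposition:model}
Suppose that $G$ is connected, $H \subset G$ is maximal, and some manifold
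with a $G/H$-geometry contains a rational curve. Then
\begin{enumerate}
\item $G/H=S/P$ is a generalized flag variety, with $S$ a linear group,
\item $H$ is connected, and
\item $\LieH$ is a maximal subalgebra of $\LieG$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\LieK$ be the largest ideal of $\LieG$ contained in $\LieH$. Let
$\LieS=\LieG/\LieK$ and $\LieP=\LieH/\LieK$. Then
$\LieS/\LieP=\LieG/\LieH \ne 0$, and $\LieP$ contains no nonzero ideal of
$\LieS$. Since $G$ is connected, $\LieS$ and its ideals are $G$-modules. We
use maximality in the following form:
\begin{itemize}
\item[$(*)$] an $H$-invariant subspace of $\LieS$ which is normalized by some
element of $\LieS$ outside $\LieP$ is an ideal.
\end{itemize}
Indeed, its stabilizer in $G$ is a closed complex subgroup larger than $H$.

Suppose that $\LieA \subset \LieS$ is a nonzero abelian ideal. Then
$\LieA \not\subset \LieP$, and $\LieA$ normalizes $\LieA \cap \LieP$ and
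$\LieA+\LieP$, so both are ideals by $(*)$. The exact sequence
\[
0 \to \LieA/(\LieA \cap \LieP) \to \LieS/\LieP \to \LieS/(\LieA+\LieP) \to 0
\]
contradicts corollary~\ref{corollary:extension}. So $\LieS$ is semisimple.

Let $\LieU=\LieP \cap \LieP^{\perp}$, using the Killing form of $\LieS$. If
$\LieU=0$, then $\LieS/\LieP \cong \LieP^{\perp} \subset \LieS$, again
contradicting corollary~\ref{corollary:extension}. So $\LieU$ and $\LieP$ are
nonzero $H$-invariant subspaces of $\LieP$. Neither is an ideal of $\LieS$, so
by $(*)$ each has normalizer exactly $\LieP$.

Take $A \in \LieU$, and split $\LieS$ into generalized eigenspaces
$\LieS_{\lambda}$ of $\ad A$. The operator which multiplies each
$\LieS_{\lambda}$ by $\bar\lambda$ is a derivation, so equals $\ad B$ for some
$B \in \LieS$. It is a polynomial in $\ad A$, so preserves $\LieP$. Hence
$B \in \LieP$, and
\[
0=\tr(\ad A \, \ad B)=\sum_{\lambda} |\lambda|^2 \dim \LieS_{\lambda}.
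\]
So the subalgebra $\LieU$ acts on $\LieS$ by nilpotent operators. If
$\LieP^{\perp}/\LieU \ne 0$, Engel's theorem gives an element of
$\LieP^{\perp}$, not in $\LieU$, which normalizes $\LieU$. But such an element
lies in $\LieP$, hence in $\LieU$. Therefore $\LieP^{\perp}=\LieU$. Being
nilpotent, $\LieU$ lies in a Borel subalgebra $\LieB$. In a basis making
$\ad\LieB$ triangular, $\ad\LieU$ is strictly triangular. So
$\LieB \subset \LieU^{\perp}=\LieP$, i.e.\ $\LieP$ is parabolic.

The group $G$ maps onto the identity component $S$ of the linear group
$\Aut\LieS$. Let $P \subset S$ be the parabolic subgroup normalizing $\LieP$.
Its preimage in $G$ is proper and contains $H$, so equals $H$. Thus $G/H=S/P$
is simply connected, and so $H$ is connected. A subalgebra of $\LieS$ strictly
containing $\LieP$ is therefore $H$-invariant, so is an ideal by $(*)$. It
contains $\LieB$, which meets every simple factor, so it is all of $\LieS$.
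\end{proof}

\section{Vanishing of forms}

\begin{proof}[Proof of theorem~\ref{theorem:vanishing}]
By proposition~\ref{proposition:model}, $E$ is connected and $\LieH$ is a
maximal subalgebra. Consider all tractor forms at once, valued in all
$G$-modules, and let
\[
W=\left\{ A \in \LieG \mid \phi(A)=0 \text{ on } E
\text{ for every tractor form } \phi \right\}.
\]
This is a linear subspace containing $\LieH$. From a tractor form $\phi$ with
module $V$ we obtain two more, $\phi'$ and $\nabla\phi$, both with module
$\Hom(\LieG,V)$:
\begin{align*}
\phi'(A)(B) &= \vec{B}\,\phi(A), \\
(\nabla\phi)(A)(B) &= \vec{A}\,\phi(B)+A \cdot \phi(B)-\phi([A,B]).
\end{align*}
The first is the derivative of $\phi$ with its arguments swapped. It is
equivariant, and it vanishes for $A \in \LieH$ because $\phi(A)$ does. The
second is the covariant derivative of $\phi$, viewed as a section of
$E \times_H \Hom(\LieG,V)$.

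\emph{The subspace $W$ is larger than $\LieH$.}
Pick $e \in E$ and $A \in \LieG$ so that $\vec{A}(e)$ projects to a nonzero
velocity vector of the rational curve. Then $A \notin \LieH$. By
lemma~\ref{lemma:pullback}, $\phi(A)$ vanishes at $e$ for every tractor form
$\phi$. Applying this to $\phi',\phi'',\dots$, we see that every derivative
$\vec{B}_1 \cdots \vec{B}_j \, \phi(A)$ vanishes at $e$. The fields $\vec{B}$
span $TE$, so $\phi(A)$ vanishes to infinite order at $e$, and hence
throughout $E$. So $A \in W$.

\emph{The subspace $W$ is a subalgebra.}
If $A,B \in W$, then $(\nabla\phi)(A)=0$ and $\phi(B)=0$ for every tractor
form $\phi$. The formula for $\nabla\phi$ gives $\phi([A,B])=0$.

Therefore $W=\LieG$, i.e.\ every tractor form vanishes. Finally,
$T^*M \subset E \times_H \LieG^*$, so a $k$-form valued in $E \times_H V$ is a
tractor form with module $(\LieG^*)^{\otimes(k-1)} \otimes V$.
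\end{proof}

\begin{remark}\label{remark:credit}
Biswas and McKay \cite{BM}, building on Hwang and Mok \cite{HM}, observe that
$E \times_H \LieG$ is trivial on rational curves. In their section on the
local consequences of rational curves, they show that the curvature,
contracted with a tangent to such a curve, vanishes to infinite order, and
they deduce flatness when $\LieH$ is a maximal subalgebra. The proof above
applies their idea to all tractor forms.
\end{remark}

\section{Holonomy}\label{section:holonomy}

\begin{theorem}[Malcev \cite{Malcev}]\label{theorem:Malcev}
Every finitely generated group of invertible complex matrices is residually
finite. In particular, unless it is trivial, it has a proper subgroup of
finite index.
\end{theorem}

\begin{proof}[Proof of theorem~\ref{theorem:main}]
By corollary~\ref{corollary:curve}, $M$ contains a rational curve. By
proposition~\ref{proposition:model}, $G/H=S/P$ is a generalized flag variety.

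Let $M' \to M$ be a connected unramified covering of finite degree $d$. The
geometry and the rational curve both lift to the projective variety $M'$. By
theorem~\ref{theorem:vanishing} with $V=\mathbb{C}$, neither $M$ nor $M'$ has
a nonzero holomorphic form of positive degree. By Hodge symmetry,
$h^{0,k}=h^{k,0}=0$ on both for $k \ge 1$, so
$\chi(\mathcal{O}_M)=\chi(\mathcal{O}_{M'})=1$. By the Riemann--Roch theorem
\cite{Hirzebruch}, $\chi(\mathcal{O})$ is the integral of the Todd class, so
$\chi(\mathcal{O}_{M'})=d\,\chi(\mathcal{O}_M)$. Hence $d=1$. In other words,
$\pi_1(M)$ has no proper subgroup of finite index.

By theorem~\ref{theorem:vanishing} with $V=\LieG$, the geometry is flat. So
$\omega$ is the restriction to $E$ of a flat connection on the principal
$G$-bundle $E \times_H G$ \cite[section 1.5]{CS}. Pull back to the universal
covering space $\tilde{M}$, and trivialize by a parallel section. On the
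pullback $\tilde{E}$ of $E$, this gives an $H$-equivariant map
$F \colon \tilde{E} \to G$ with $F^*(g^{-1}\,dg)=\omega$. It covers a local
biholomorphism $\delta \colon \tilde{M} \to G/H$, the developing map, which is
equivariant for the holonomy morphism $\pi_1(M) \to G$.

The image of $\pi_1(M)$ in the linear group $S$ is finitely generated and has
no proper subgroup of finite index. By theorem~\ref{theorem:Malcev}, it is
trivial. So $\delta$ descends to a local biholomorphism $M \to S/P$. This is a
covering map because $M$ is compact, and a biholomorphism because $S/P$ is
simply connected. Therefore $\tilde{M}=M=G/H$, and $F \colon E \to G$ is an
isomorphism with the model.
\end{proof}

\begin{remark}
The use of $\chi(\mathcal{O})=1$ to rule out finite coverings goes back to
Serre \cite{Serre} and Kobayashi \cite{Kobayashi}. The final covering argument
is standard; it appears in \cite{BM2} for rationally connected varieties,
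which are known in advance to be simply connected.
\end{remark}

\section{Example: a disconnected group}\label{section:example}

\begin{example}
Let $G=\Aut\mathfrak{sl}(3,\mathbb{C})$, and let $H$ be the stabilizer of a
Borel subalgebra $\LieB$. Each group has two components; write $G^0$ and $H^0$
for the identity components. The other component of $H$ swaps the two
subalgebras $\LieP_1,\LieP_2$ which lie strictly between $\LieB$ and $\LieG$,
so $H$ is maximal in $G$. Let $I$ be the annihilator of $\LieP_1+\LieP_2$. The
group $H^0$ acts on both $I^{\otimes 2}$ and $\det(\LieG/\LieH)^*$ by twice
the highest root. So their squares agree as $H$-modules, and $I$ is
semicanonical.

The flat projective connection of an abelian surface $Y$ lifts to a flat
$G^0/H^0$-geometry on $M=\mathbb{P}TY=Y \times \Proj{1}$. Extend its structure
group to $H$. Then $\mathcal{I}^{\perp}$ is the usual contact structure on
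$\mathbb{P}TY$, so is not bracket closed, but $M \ne G/H$.
\end{example}

\begin{remark}
Theorem~\ref{theorem:main} does hold for disconnected $G$ if $G/H$ is
connected and $H \cap G^0$ is maximal in $G^0$. Neither
proposition~\ref{proposition:model} nor theorem~\ref{theorem:vanishing} needs
compactness, so both apply to a component of the covering space
$E/(H \cap G^0)$ of $M$. Hence the geometry on $M$ is flat, and $M$ has no
nonzero holomorphic forms of positive degree; the same goes for its finite
coverings. Moreover $G$ acts on $G/H$, the variety of conjugates of $\LieP$,
through the linear group $\Aut\LieS$. The proof in
section~\ref{section:holonomy} then applies, with holonomy in $\Aut\LieS$
instead of $S$.
\end{remark}

\section{Conclusion}

Projectivity entered only in finding the rational curve: the argument of
section~\ref{section:holonomy} works on any connected compact K\"ahler
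manifold which contains one. Maximality of $H$ is used throughout. For
nonmaximal $H$, where the geometry can drop to a base of positive dimension,
our argument does not replace the theorem of Biswas and McKay. It would be
interesting to know whether their fibration can also be recovered from the
subalgebra $W$, without moving any curves.

\end{document}
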